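\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathcal M}
\newcommand{\bx}{\bm\xi}
\newcommand{\BB}{\bm B}
\newcommand{\BD}{\bm D}
\newcommand{\BH}{\bm H}
\newcommand{\BI}{\bm I}
\newcommand{\BL}{\bm L}
\newcommand{\BP}{\bm P}
\newcommand{\BQ}{\bm Q}
\newcommand{\BS}{\bm S}
\newcommand{\BX}{\bm X}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The symmetry groups that force a quasiconvex quadratic form to be polyconvex}
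\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harutyunyan and Amirkhanyan proved that a rank-one convex elasticity tensor in three dimensions is polyconvex if it is orthotropic, but need not be if it is trigonal. We determine all symmetries that force polyconvexity. The full symmetry group of any quasiconvex, non-polyconvex quadratic form on $3\times3$ matrices is finite, and is conjugate to a subgroup of one explicit copy of $S_5$. This is sharp: that copy of $S_5$ is the symmetry group of an extreme ray built on the icosahedron. We assume neither that the form depends only on the strain nor that the symmetries are orthogonal. The orthotropic theorem follows because $S_5$ does not contain $\mathbb Z_2^3$. We also find, in every dimension, the exact condition on the shear moduli under which the orthotropic theorem holds; in particular, it fails in all dimensions $n\ge4$. Finally, we extend the known family of trigonal extreme rays by a second parameter.
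\end{abstract}

\section{Introduction}

Morrey's quasiconvexity \cite{Morrey} governs the lower semicontinuity of variational integrals, and Ball's polyconvexity \cite{Ball} is the standard sufficient condition for it. For a quadratic form $f$ on $\R^{N\times n}$ both notions are algebraic, see \cite{Dac}. The form is quasiconvex if and only if it is rank-one convex, that is,
\begin{equation}
f(x\otimes y)\ge0\qquad\text{for all }x\in\R^N,\ y\in\R^n .
\end{equation}
It is polyconvex if and only if it is a convex form plus a null Lagrangian, or equivalently, $f(x\otimes y)$ is a sum of squares of bilinear forms. Here the null Lagrangians are the linear combinations of $2\times2$ minors. They are exactly the quadratic forms vanishing on all rank-one matrices, and we identify forms that differ by a null Lagrangian.

We call $f$ \emph{exceptional} if it is quasiconvex and not polyconvex. Terpstra \cite{Terp} showed that no exceptional forms exist when $\min(N,n)\le2$. For $N=n=3$, Choi \cite{Choi} gave an explicit one, and Zhang \cite{Zhang} found one that depends only on the strain $\bm\ve=\frac12(\bx+\bx^T)$. An extreme ray of the cone of quasiconvex forms is either a square or exceptional, and in the second case it is called \emph{nontrivial}. Nontrivial extreme rays are of interest for the translation method in the theory of composites \cite{Milton}, and have been studied in \cite{HM,BS,HH,BRSS}.

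Symmetry can rule out exceptional forms. Harutyunyan and Milton \cite{HM} proved this for cubic symmetry. Harutyunyan and Amirkhanyan \cite[Theorem 3.1]{HA} extended it to all orthotropic strain energies in three dimensions. They also found nontrivial extreme rays with trigonal symmetry \cite[Theorem 4.4]{HA}.

Our aim is to find all symmetries that rule out exceptional forms on $\R^{3\times3}$. The natural setting is the group $\Gamma$ of all maps
\begin{equation}\label{Gamma}
\bx\mapsto\BP\bx\BQ^T\quad\text{and}\quad\bx\mapsto\BP\bx^T\BQ^T,\qquad\BP,\BQ\in SL_3(\R),
\end{equation}
since these preserve both quasiconvexity and polyconvexity. Material symmetries are the maps of the first kind with $\BP=\BQ$. Dependence on the strain alone is itself a symmetry, namely invariance under transposition.

Our main result (Theorem~\ref{main} and Corollary~\ref{cor}) gives an explicit subgroup $G_*\cong S_5$ of $\Gamma$ with the following property.
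\begin{quote}
\emph{For an arbitrary subgroup $G\subset\Gamma$, every $G$-invariant quasiconvex quadratic form is polyconvex if and only if $G$ is not conjugate to a subgroup of $G_*$.}
\end{quote}
An orthotropic strain energy is invariant under $\mathbb Z_2^3$, which does not embed in $S_5$. The trigonal class corresponds to $S_3\times\mathbb Z_2$, which does. This accounts for both findings of \cite{HA}. The theorem also covers energies of the full gradient, such as the incremental energies of prestressed materials. For example, a single axis of symmetry of order at least four already forces polyconvexity (Theorem~\ref{mat}).

The classification of groups is specific to $3\times3$ matrices. For orthotropic symmetry we settle all dimensions, with or without dependence on the strain alone (Theorem~\ref{ortho}). For trigonal symmetry we give a two-parameter family of extreme rays containing the family of \cite{HA} (Theorem~\ref{trig}).

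Section~2 develops a dual criterion for polyconvexity, which attaches to an exceptional form six rank-one matrices permuted by its symmetries. Sections~3, 4 and~5 treat arbitrary, orthotropic and trigonal symmetry, and each theorem is stated in the section where it is proved. Matrices are written in boldface and operators on matrices in calligraphic type.

The dual objects of Section~2 are known in quantum information theory as rank four entangled states with positive partial transpose. Their structure was conjectured by Leinaas, Myrheim and Sollid \cite{LMS}, who noticed the role of the icosahedral group. It was established by Chen and \DJ okovi\'c \cite{CD1} and by Skowronek \cite{Skow}. In particular, the six product vectors in the kernel, their general position, the finiteness of the stabilizer of such a state, and an action of $A_5$ on the six vectors appear in \cite{CD1,CD2}. We give direct proofs of the real versions, because we also need the maps involving transposition. What is new is the passage from these states to all exceptional forms, and the resulting classification up to conjugacy. For related uses of duality and averaging in real algebraic geometry, see \cite{Blek,GP}.

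\section{A dual criterion for polyconvexity}

\subsection{Certificates}

Let $\langle\cdot,\cdot\rangle$ be the Frobenius product. For a symmetric operator $\CM$ on $\R^{n\times n}$ and a quadratic form $g(\bx)=\langle\mathcal C\bx,\bx\rangle$, put $\CM[g]=\Tr(\CM\mathcal C)$. If $\CM$ is the orthogonal projection onto the line of a unit matrix $\bm\eta$, then $\CM[g]=g(\bm\eta)$.

We call $\CM$ \emph{admissible} if $\CM\succeq0$ and $\CM[g]=0$ for all null Lagrangians $g$. The latter condition is equivalent to
\begin{equation}\label{swap}
\langle\CM(a\otimes b),c\otimes d\rangle=\langle\CM(a\otimes d),c\otimes b\rangle\qquad\text{for all }a,b,c,d\in\R^n .
\end{equation}
The cone of convex forms meets the space of null Lagrangians only at $0$, so their sum is closed. By separation,
\begin{equation}\label{dual}
f\text{ is polyconvex}\iff\CM[f]\ge0\text{ for all admissible }\CM .
\end{equation}

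In the rest of this section and in Section~3 we take $n=3$. A \emph{certificate} is a nonzero admissible operator whose range contains no rank-one matrix.

We denote the maps in \eqref{Gamma} by $(\BP,\BQ)$ and $(\BP,\BQ)\tau$, where $\tau\bx=\bx^T$, and call them \emph{direct} and \emph{transposing}. The map determines $\BP$ and $\BQ$, and $\tau(\BP,\BQ)\tau=(\BQ,\BP)$. The direct maps form a normal subgroup $\Gamma_0$ of index two. Let $K\subset\Gamma$ consist of the maps of either kind with $\BP,\BQ\in SO(3)$. These are orthogonal operators on $\R^{3\times3}$.

\begin{proposition}[Invariant certificate]\label{inv}
If an exceptional form $f$ is invariant under a compact group $G\subset K$, then there is a certificate commuting with $G$.
\end{proposition}

\begin{proof}
Let $m$ be the minimum of $\CM[f]$ over the compact convex set of admissible operators of trace one. By \eqref{dual}, $m<0$. If $\CM$ is a minimizer and $\gamma\in G$, then $\gamma\CM\gamma^{-1}$ is a minimizer too. Averaging over $G$, we obtain a minimizer $\CM$ commuting with $G$.

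Suppose that its range contains a unit rank-one matrix $\bm\eta$, and let $\mathcal P$ be the orthogonal projection onto $\R\bm\eta$. For small $t>0$ the operator $(\CM-t\mathcal P)/(1-t)$ is admissible and has trace one. Its value on $f$ is $(m-tf(\bm\eta))/(1-t)\le m/(1-t)<m$, a contradiction.
\end{proof}

Fix a certificate $\CM$, with range $R$ and kernel $W=R^\perp$. Define the bilinear map $v(a,b)=\CM^{1/2}(a\otimes b)\in R$. Then \eqref{swap} reads
\begin{equation}\label{vswap}
\langle v(a,b),v(c,d)\rangle=\langle v(a,d),v(c,b)\rangle .
\end{equation}
We extend $v$ and $\langle\cdot,\cdot\rangle$ complex bilinearly.

We will use the following theorem of Barvinok \cite{Barv}. \emph{Let $1\le r\le m-2$. If at most $\binom{r+2}2$ affine equations cut a nonempty bounded set out of the cone of real positive semidefinite $m\times m$ matrices, then this set contains a matrix of rank at most $r$.}

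\begin{proposition}[Rank four]\label{four}
Every certificate has rank $4$. The map $v$ has exactly six zeros $(a_i,b_i)$ in $\mathbb{CP}^2\times\mathbb{CP}^2$, and all of them are real. For each $i$, the spaces
$$E_i=v(a_i,\R^3),\qquad F_i=v(\R^3,b_i)$$
are orthogonal planes in $R$. No two of the $a_i$ are parallel, no two of the $b_i$ are parallel, and $v(a_i,b_j)\ne0$ for $i\ne j$.
\end{proposition}

\begin{proof}
\textbf{The maps $v(a,\cdot)$ and $v(\cdot,a)$ have rank at least two for real $a\neq0$.}
By symmetry it suffices to treat $v(a,\cdot)$. Suppose first that it vanishes. Then $R$ lies in $a^\perp\otimes\R^3\cong\R^{2\times3}$. On this subspace the form $\dist(\bx,R)^2-t|\bx|^2$ is quasiconvex for small $t>0$, because $R$ contains no rank-one matrix. By Terpstra's theorem it is polyconvex, and so is its composition $g$ with the orthogonal projection onto $a^\perp\otimes\R^3$. But $\CM[g]=-t\Tr\CM<0$, contradicting \eqref{dual}.

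Suppose next that $v(a,d)=(b\cdot d)\bm e$ for all $d$, where $|b|=1$ and $0\ne\bm e\in R$. Put $\bm\eta=\CM^{1/2}\bm e$, a nonzero element of $R$. Since $\langle\bm e,v(c,d)\rangle=c\cdot\bm\eta d$, identity \eqref{vswap} gives $c\cdot\bm\eta d=(b\cdot d)(c\cdot\bm\eta b)$ for all $c,d$. Thus $\bm\eta=\bm\eta b\otimes b$ has rank one, again a contradiction.

\medskip\noindent\textbf{All zeros are real.}
Let $v(a,b)=0$ with $a,b\in\mathbb C^3\setminus\{0\}$. By \eqref{vswap},
$$|v(a,\bar b)|^2=\langle v(a,\bar b),v(\bar a,b)\rangle=\langle v(a,b),v(\bar a,\bar b)\rangle=0 .$$
Hence $v$ vanishes on $\spn(\mathrm{Re}\,a,\mathrm{Im}\,a)\times\spn(\mathrm{Re}\,b,\mathrm{Im}\,b)$. By the first step both spans are lines, so we may take $a$ and $b$ real. Then $v(a,\R^3)$ and $v(\R^3,b)$ are planes, and they are orthogonal by \eqref{vswap}.

\medskip\noindent\textbf{The rank.}
Three bilinear equations always have a solution in $\mathbb{CP}^2\times\mathbb{CP}^2$. So if $\dim R\le3$, then $v$ has a zero and $R$ contains two orthogonal planes, which is impossible. Thus no certificate has rank at most three.

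Suppose that $\dim R\ge5$. The admissible operators of trace one with range inside $R$ form a nonempty bounded set. It is cut out of the positive semidefinite operators on $R$ by ten affine equations: one for each of the nine minors, and one for the trace. By Barvinok's theorem with $r=3$, it contains an operator of rank at most three. This operator is a certificate, a contradiction. Hence $\dim R=4$.

\medskip\noindent\textbf{Counting the zeros.}
At a zero $(a,b)$ the differential $(c,d)\mapsto v(c,b)+v(a,d)$ is surjective, since the two planes span $R$. So all zeros are isolated and simple. By B\'ezout's theorem for four equations of bidegree $(1,1)$, there are $\binom42=6$ of them. The last assertion holds because the kernel of $v(a_i,\cdot)$ is $\R b_i$ and the kernel of $v(\cdot,b_i)$ is $\R a_i$.
\end{proof}

\subsection{The six zeros and their permutations}

For six vectors $a=(a_1,\dots,a_6)$ in $\R^3$, write $[ijk]=\det(a_i,a_j,a_k)$ and
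\begin{equation}\label{ups}
\Upsilon(a)=[123][145][246][356]-[456][236][135][124].
\end{equation}
This is the classical invariant that vanishes when the six points lie on a conic, see \cite{DO}. It is a nonzero constant multiple of the determinant of $a_1\otimes a_1,\dots,a_6\otimes a_6$ in the six-dimensional space of symmetric matrices. In particular it is alternating, quadratic in each $a_i$, and $SL_3$-invariant.

\begin{lemma}\label{pos}
The zeros in Proposition~\ref{four} have the following properties.
\begin{enumerate}
\item[(i)] $E_i+E_j=R$ for $i\ne j$. Any three of the $a_i$ are linearly independent, and so are any three of the $b_i$.
\item[(ii)] After rescaling the $b_i$ we have $\sum_ia_i\otimes b_i=0$. Up to a factor, this is the only linear relation among the $a_i\otimes b_i$.
\item[(iii)] $\Upsilon(a)\Upsilon(b)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} For every plane $x^\perp\subset\R^3$ we have
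\begin{equation}\label{two}
\dim\big(W\cap(x^\perp\otimes\R^3)\big)\le2 .
\end{equation}
Otherwise, since $\dim W=5$, the condition $x\otimes y\perp W$ would amount to at most two linear equations for $y$, and $R$ would contain a rank-one matrix.

By \eqref{two}, the image of $\spn(a_i,a_j)\otimes\R^3$ under $\CM^{1/2}$ has dimension at least $4$. That is, $E_i+E_j=R$. Next, any three of the matrices $a_i\otimes b_i\in W$ are independent, because a combination of two of them with nonzero coefficients has rank two. By \eqref{two}, no three of the $a_i$ lie in a plane. The same argument applies to the $b_i$.

\textbf{(ii)} Take nonzero vectors $x\perp a_1,a_2$ and $y\perp b_3,b_4$. Then $x\otimes y$ is orthogonal to $a_i\otimes b_i$ for $i\le4$ and not for $i=5$. Permuting the indices, we see that any five of the $a_i\otimes b_i$ are independent. As $\dim W=5$, there is exactly one relation up to a factor, and none of its coefficients vanishes.

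\textbf{(iii)} Rescaling does not affect the claim, so we normalize as in (ii). Then the row spaces of the $3\times6$ matrices $(a_1,\dots,a_6)$ and $(b_1,\dots,b_6)$ are orthogonal complements in $\R^6$. Their Pl\"ucker coordinates therefore satisfy
$$[J]_b=\lambda(-1)^{\sum_{j\in J}j}\,[J^c]_a$$
for all increasing triples $J$, with a fixed $\lambda\ne0$. Each index occurs twice in each monomial of \eqref{ups}, and complementation exchanges the two monomials. Hence $\Upsilon(b)=-\lambda^4\Upsilon(a)$.

Suppose that $\Upsilon(a)=0$. As in (ii), any five of the $a_i\otimes a_i$ are independent. So they span a hyperplane in the symmetric matrices, and $\sum c_ia_i\otimes a_i=0$ with all $c_i\ne0$. Then $(c_1a_1,\dots,c_6a_6)$ has the same row space as $(b_1,\dots,b_6)$, so $b_i=c_i\BL a_i$ with $\BL$ invertible. The points $z\in\mathbb{CP}^2$ for which $z\otimes z$ lies in the complexified hyperplane form a conic, and $v(z,\BL z)=0$ for each of them. This contradicts Proposition~\ref{four}.
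\end{proof}

By a \emph{conference matrix} we mean a symmetric $6\times6$ matrix $\BH$ with zero diagonal, entries $\pm1$ elsewhere, and $\BH^2=5\BI$. \emph{Switching} replaces $H_{ij}$ by $d_id_jH_{ij}$, where $d_i=\pm1$. Let $\Sigma(\BH)$ be the group of those $\sigma\in S_6$ for which there are signs $\epsilon,d_1,\dots,d_6$ with
\begin{equation}\label{sig}
d_id_jH_{\sigma i,\sigma j}=\epsilon H_{ij}\qquad\text{for all }i,j .
\end{equation}

We recall the classical description of this group, cf.\ \cite{LS}. Each switching class has exactly one member with first row $(0,1,1,1,1,1)$. The other rows are orthogonal to the first, so the remaining entries $+1$ form a $2$-regular graph on $\{2,\dots,6\}$, that is, a pentagon. Every pentagon occurs, and changing the sign of $\BH$ replaces the pentagon by its complement. Thus there are $12$ switching classes, or $6$ up to sign, and $S_6$ permutes them transitively.

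It follows that the groups $\Sigma(\BH)$ are all conjugate and have index $6$ in $S_6$. We fix one of them and call it $\Sigma$. Every subgroup of index $6$ in $S_6$ is isomorphic to $S_5$, and the simple group $A_6$ has no subgroup of index $3$. Therefore
\begin{equation}
\Sigma\cong S_5,\qquad\Sigma\cap A_6\cong A_5 .
\end{equation}

\begin{proposition}[Permutation of the zeros]\label{perm}
Let a group $G\subset K$ commute with a certificate, and let $\pi\colon G\to S_6$ be its action on the six lines $\R\,a_i\otimes b_i$.
\begin{enumerate}
\item[(i)] For a suitable numbering of the lines, $\pi(G)\subset\Sigma$.
\item[(ii)] $\pi$ is injective, and $\pi(\gamma)$ is even if and only if $\gamma$ is direct.
\item[(iii)] If $\gamma=(\BP,\BQ)\in G$, then $\BP$ and $\BQ$ both have the same order as $\gamma$. If this order is $5$, then $\Tr\BP+\Tr\BQ=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
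The action is well defined because $G$ preserves $W$ and the set of rank-one matrices.

\textbf{(i)} Orient $R$, and let $*$ be the Hodge star on $\Lambda^2R$. It is a symmetric involution whose eigenvalues $\pm1$ have multiplicity three each. Let $\omega_i$ be a unit bivector of the plane $E_i$, so that $*\omega_i$ is a unit bivector of $F_i=E_i^\perp$.

For $i\ne j$, the plane $E_i$ contains the nonzero vector $v(a_i,b_j)$, which is orthogonal to $E_j$. Hence $\langle\omega_i,\omega_j\rangle=0$, and $\omega_1,\dots,\omega_6$ is an orthonormal basis of $\Lambda^2R$. Let $\BS$ be the matrix of $*$ in this basis, so that $\omega_i\wedge\omega_j=S_{ij}\,\mathrm{vol}$. Then
$$\BS=\BS^T,\qquad\BS^2=\BI,\qquad\det\BS=-1,\qquad S_{ii}=0,$$
and $S_{ij}\ne0$ for $i\neq j$ by Lemma~\ref{pos}(i).

We claim that $H_{ij}=\sgn S_{ij}$ is a conference matrix. For a triple $J=\{i,j,k\}$, the principal minor of $\BS$ is $2S_{ij}S_{jk}S_{ki}$, with sign $h_J=H_{ij}H_{jk}H_{ki}$. Since $\BS^{-1}=\BS$ and $\det\BS=-1$, Jacobi's identity for complementary minors gives $h_J=-h_{J^c}$. Therefore
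$$\prod_{k=3}^6H_{1k}H_{k2}=\prod_{k=3}^6h_{\{1,2,k\}}=\prod_{J\subset\{3,4,5,6\},\ |J|=3}h_J=1,$$
because each pair in $\{3,4,5,6\}$ lies in two of these triples. So an even number of the four signs $H_{1k}H_{k2}$ are negative. They are not all equal, since $\sum_kS_{1k}S_{k2}=0$. Hence exactly two are negative, and $(\BH^2)_{12}=0$. The same holds for every pair of distinct indices, which proves the claim.

Let $\gamma\in G$ and $\sigma=\pi(\gamma)$. The map $\gamma$ commutes with $\CM^{1/2}$ and restricts to an isometry of $R$. If $\gamma$ is direct, it maps $E_i$ to $E_{\sigma i}$, so it maps $\omega_i$ to $d_i\omega_{\sigma i}$ with $d_i=\pm1$. If $\gamma$ is transposing, it maps $E_i$ to $F_{\sigma i}$, so it maps $\omega_i$ to $d_i\,{*\omega_{\sigma i}}$. Since $*\omega\wedge*\omega'=\omega\wedge\omega'$, in both cases
$$d_id_jS_{\sigma i,\sigma j}=\det(\gamma|_R)\,S_{ij}.$$
Thus $\sigma\in\Sigma(\BH)$, which equals $\Sigma$ after renumbering.

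\textbf{(ii)} If $\gamma=(\BP,\BQ)$, then $\BP a_i=s_ia_{\sigma i}$ with $s_i\ne0$, and so $\Upsilon(a)=\sgn(\sigma)\Upsilon(a)\prod s_i^2$. If $\gamma=(\BP,\BQ)\tau$, then $\BQ a_i=s_ib_{\sigma i}$, and so $\Upsilon(a)=\sgn(\sigma)\Upsilon(b)\prod s_i^2$. By Lemma~\ref{pos}(iii), $\sigma$ is even in the first case and odd in the second.

If $\sigma$ is the identity, then $\gamma$ is direct, and each of $\BP,\BQ$ fixes six lines in general position. Both are then scalar, and so equal to $\BI$.

\textbf{(iii)} If $\BP^k=\BI$ or $\BQ^k=\BI$, then $\sigma^k$ is the identity, and so is $\gamma^k$. This proves the first claim.

Let $\gamma$ have order $5$, so that $\sigma$ is a $5$-cycle. Normalize as in Lemma~\ref{pos}(ii). By uniqueness of the relation, $\gamma(a_i\otimes b_i)=\lambda\,a_{\sigma i}\otimes b_{\sigma i}$ with a real $\lambda$ independent of $i$. From $\lambda^5=1$ we get $\lambda=1$. Since $\BP^5=\BI$, we can rescale the $a_i$ so that $\BP a_i=a_{\sigma i}$ for all $i$. Rescaling the $b_i$ inversely gives $\BQ b_i=b_{\sigma i}$.

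The map $(x,y)\mapsto(a_i\cdot x+b_i\cdot y)_{i=1}^6$ is an isomorphism onto $\R^6$, because the two row spaces are complementary. It conjugates $\BP^T\oplus\BQ^T$ to the permutation matrix of a $5$-cycle on six letters, which has trace $1$.
\end{proof}

\section{Forms with arbitrary symmetry}

\subsection{The icosahedral form and the classification}

The \emph{symmetry group} of a quadratic form $f$ on $\R^{3\times3}$ is
$$\Sym(f)=\{\gamma\in\Gamma:\ f\circ\gamma=\lambda f\text{ on rank-one matrices, for some }\lambda>0\}.$$

Let $\varphi=(1+\sqrt5)/2$. Let $(p_i,q_i)$, $i=1,\dots,6$, be the two pairs of unit vectors
$$p=\frac{(0,\pm1,\varphi)}{\sqrt{1+\varphi^2}},\qquad q=\frac{(0,\pm\varphi,-1)}{\sqrt{1+\varphi^2}}\qquad\text{(equal signs)},$$
together with their images under simultaneous cyclic shifts of the coordinates. The $p_i$ lie along the six diagonals of a regular icosahedron, and the $q_i$ along those of another. Define
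\begin{equation}\label{fstar}
f_*(\bx)=\frac{15}2\sum_{i=1}^6\langle\bx,p_i\otimes q_i\rangle^2-|\bx|^2,
\end{equation}
and let $G_*$ be the group of all $\gamma\in K$ that permute the six lines $\R\,p_i\otimes q_i$. We can now state the main theorem.

\begin{theorem}[Symmetries of exceptional forms]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] The form $f_*$ is exceptional and spans an extreme ray of the cone of all quasiconvex quadratic forms on $\R^{3\times3}$. Moreover, $\Sym(f_*)=G_*\cong S_5$ and $G_*\cap\Gamma_0\cong A_5$.
\item[(ii)] For every exceptional form $f$ on $\R^{3\times3}$, the group $\Sym(f)$ is conjugate in $\Gamma$ to a subgroup of $G_*$.
\end{enumerate}
\end{theorem}

We first reduce to orthogonal symmetries, by a properness argument of the kind used in operator scaling \cite{Gurv}.

\begin{lemma}\label{cpt}
If $f$ is exceptional, then $\Sym(f)$ is compact, leaves $f$ invariant (that is, $\lambda=1$), and is conjugate to a subgroup of $K$.
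\end{lemma}

\begin{proof}
We claim that for $y\ne0$ the semidefinite form $x\mapsto f(x\otimes y)$ has rank at least two. If not, after linear changes of $x$ and $y$ we have
$$f(x\otimes y)=c\,x_1^2y_3^2+2y_3\,g(x,y')+f(x\otimes y'),\qquad y'=(y_1,y_2,0),$$
where $c\in\{0,1\}$ and $g$ is quadratic in $x$ and linear in $y'$. Nonnegativity forces $g=0$ wherever $cx_1=0$, so $g=cx_1h$ with $h(x,y')$ bilinear. Then
$$f(x\otimes y)=c(x_1y_3+h)^2+\big(f(x\otimes y')-ch^2\big).$$
The last bracket is nonnegative, as we see by taking $y_3=-h/x_1$ and using continuity. By Terpstra's theorem it is a sum of squares, so $f$ is polyconvex. This contradiction proves the claim, and the same holds with $x$ and $y$ exchanged.

Consequently there is $\kappa>0$ such that
$$f(x\otimes y)+f(x'\otimes y)\ge\kappa,\qquad f(y\otimes x)+f(y\otimes x')\ge\kappa$$
for all orthonormal pairs $x,x'$ and unit vectors $y$. For $\gamma\in\Gamma$, let $N(\gamma)=\sum_{i,j}f(\gamma(e_i\otimes e_j))$ be the trace of $f\circ\gamma$. Let $s_1\ge s_2\ge s_3$ and $t_1\ge t_2\ge t_3$ be the singular values of $\BP$ and $\BQ$, with left singular vectors $x^i$ and $y^j$. Then
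$$N(\gamma)=\sum_{i,j}s_i^2t_j^2f(x^i\otimes y^j)\ge\kappa\max(s_1t_2,s_2t_1)^2\ge\kappa s_1s_2t_1t_2=\frac{\kappa}{s_3t_3}\ge\kappa .$$

For $\gamma\in\Sym(f)$ we have $N(\gamma^m)=\lambda^mN(\mathrm{id})$ for all $m\in\mathbb Z$, so $\lambda=1$. Hence $s_3t_3\ge\kappa/N(\mathrm{id})$. Since $s_3,t_3\le1$, $s_1\le s_3^{-2}$ and $t_1\le t_3^{-2}$, the group $\Sym(f)$ is bounded. It is also closed, so it is compact.

Finally, $\Gamma$ acts on $\R^3\oplus\R^3$ by $(\BP,\BQ)(x,y)=(\BP x,\BQ y)$ and $\tau(x,y)=(y,x)$. Averaging $|x|^2+|y|^2$ over $\Sym(f)$ gives an invariant form $\alpha|\BL_1x|^2+\beta|\BL_2y|^2$, with $\alpha,\beta>0$ and $\BL_1,\BL_2\in SL_3(\R)$. After conjugation by $(\BL_1,\BL_2)$, all the matrices $\BP,\BQ$ are multiples of orthogonal matrices. They have determinant one, so they are rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{The form $f_*$ is quasiconvex.}
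Using $1+\varphi^2=\sqrt5\varphi$ and $1+\varphi^4=3\varphi^2$, we find for every unit vector $x$ that
$$\sum_i(p_i\cdot x)^2=2,\qquad\sum_i(p_i\cdot x)^4=\frac65,$$
and the same holds for the $q_i$. For unit $x,y$, put $X_i=(p_i\cdot x)^2-\frac13$ and $Y_i=(q_i\cdot y)^2-\frac13$. Then $\sum X_i=\sum Y_i=0$ and $\sum X_i^2=\sum Y_i^2=\frac8{15}$. Hence
$$f_*(x\otimes y)=4+\frac{15}2\sum_iX_iY_i=\frac{15}4\sum_i(X_i+Y_i)^2\ge0 .$$

\medskip\noindent\textbf{It is not polyconvex.}
From the definition, $p_i\cdot p_j=-q_i\cdot q_j=\pm1/\sqrt5$ for $i\ne j$. So the Gram matrices of the $p_i$ and of the $q_i$ are $\BI+\BH/\sqrt5$ and $\BI-\BH/\sqrt5$, where $\BH$ has zero diagonal and entries $\pm1$ elsewhere. Both Gram matrices have rank three, so $\BH^2=5\BI$. We number the pairs so that $\Sigma(\BH)=\Sigma$.

The unit matrices $p_i\otimes q_i$ have mutual products $-\frac15$. Their Gram matrix therefore has the eigenvalue $\frac65$ with multiplicity five, and the eigenvalue $0$. Thus
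$$\CM_*\bx=\bx-\frac56\sum_i\langle\bx,p_i\otimes q_i\rangle\,p_i\otimes q_i$$
is the orthogonal projection onto the four-dimensional orthogonal complement of their span. It is admissible, being a linear combination of the projections onto the rank-one matrices $e_i\otimes e_j$ and $p_i\otimes q_i$.

On the range of $\CM_*$ we have $f_*(\bx)=-|\bx|^2$. Hence $\CM_*[f_*]=-4$, so $f_*$ is exceptional. Also the range contains no rank-one matrix, so $\CM_*$ is a certificate, with zeros $(p_i,q_i)$. (It is the icosahedral state of \cite{SLM}.)

\medskip\noindent\textbf{It is an extreme ray.}
Put $u_i=x_iy_i$ and take indices modulo $3$. For the first two pairs,
$$\sqrt5\,(p\cdot x)(q\cdot y)=u_2-u_3\pm(\varphi x_3y_2-\varphi^{-1}x_2y_3).$$
Summing the squares, and using $3\varphi^{\pm2}-1=\varphi^{\pm4}$, we get
$$f_*(x\otimes y)=5\sum_iu_i^2-12\sum_{i<j}u_iu_j+\varphi^4\sum_ix_{i+1}^2y_i^2+\varphi^{-4}\sum_ix_i^2y_{i+1}^2 .$$
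Buckley and \v Sivic \cite[Section 3]{BS} proved that for real $t\ne\pm1$ the form
$$(t^2-1)^2\sum_iu_i^2-2(t^4-t^2+1)\sum_{i<j}u_iu_j+\sum_ix_{i+1}^2y_i^2+t^4\sum_ix_i^2y_{i+1}^2$$
spans an extreme ray of the cone of nonnegative biquadratic forms. For $t=\varphi^{-2}$ we have $t^2+t^{-2}=7$, and their form equals $t^2f_*(x\otimes y)$.

\medskip\noindent\textbf{The group $G_*$.}
This group preserves $f_*$ and commutes with $\CM_*$. By Proposition~\ref{perm}, its action $\pi_*$ on the six lines is injective, and $|G_*|\le120$.

Let $\sigma\in\Sigma$, with signs as in \eqref{sig}. Families of vectors with equal Gram matrices differ by an orthogonal map. So if $\epsilon=1$, there are $\BP,\BQ\in O(3)$ with $\BP p_i=d_ip_{\sigma i}$ and $\BQ q_i=d_iq_{\sigma i}$. If $\epsilon=-1$, there are $\BP,\BQ\in O(3)$ with $\BP q_i=d_ip_{\sigma i}$ and $\BQ p_i=d_iq_{\sigma i}$. Change the signs of $\BP$ and $\BQ$ if necessary to make them rotations. Then $(\BP,\BQ)$, respectively $(\BP,\BQ)\tau$, belongs to $G_*$ and induces $\sigma$.

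Thus $\pi_*\colon G_*\to\Sigma$ is an isomorphism. By Proposition~\ref{perm}(ii) it maps $G_*\cap\Gamma_0$ onto $\Sigma\cap A_6\cong A_5$.

\medskip\noindent\textbf{An embedding of $\Sym(f)$.}
Let $f$ be exceptional and $G=\Sym(f)$. By Lemma~\ref{cpt} we may assume that $G$ is a compact subgroup of $K$. Propositions~\ref{inv} and~\ref{perm} give an injective homomorphism
$$\psi=\pi_*^{-1}\circ\pi\colon G\to G_*$$
that takes direct maps to direct maps and transposing maps to transposing maps. It remains to show that $\psi$ is a conjugation in $\Gamma$. To do so we may replace $G$ by a conjugate, transporting $\psi$ with it.

\medskip\noindent\textbf{Conjugating the direct maps.}
For $\gamma\in G_0=G\cap\Gamma_0$, write $\gamma=(\BP_\gamma,\BQ_\gamma)$ and $\psi(\gamma)=(\BP'_\gamma,\BQ'_\gamma)$. By Proposition~\ref{perm}(iii), these four rotations have the same order as $\gamma$. Since $G_0$ embeds in $A_5$, this order is $1$, $2$, $3$ or $5$. In the first three cases the order determines the trace, which is $3$, $-1$ or $0$.

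A rotation of order five has trace $\varphi$ or $1-\varphi$. By Proposition~\ref{perm}(iii), both values then occur in the pair $\BP_\gamma,\BQ_\gamma$, and both occur in the pair $\BP'_\gamma,\BQ'_\gamma$. If $G_0$ has an element $\gamma$ of order five, conjugate $G$ by $\tau$ if necessary, so that
$$\Tr\BP_\gamma=\Tr\BP'_\gamma,\qquad\Tr\BQ_\gamma=\Tr\BQ'_\gamma$$
for this element. The trace determines the angle of a rotation up to sign, so the equalities hold for all powers of $\gamma$. By Sylow's theorem they hold for all elements of order five in $G_0$.

Thus the real representations $\BP$ and $\BP'$ of $G_0$ have the same character, and so do $\BQ$ and $\BQ'$. They are therefore equivalent over $\R$. Since the dimension is odd, the intertwining matrices can be scaled to have determinant one. After a conjugation in $\Gamma_0$, we may assume that $\psi$ is the identity on $G_0$.

\medskip\noindent\textbf{Conjugating the transposing maps.}
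If $G\ne G_0$, choose $\gamma=(\BP,\BQ)\tau\in G$ and write $\psi(\gamma)=(\BP',\BQ')\tau$. Since $\gamma^2\in G_0$, we have $\gamma^2=\psi(\gamma)^2$, and so $\BP\BQ=\BP'\BQ'$.

The elements $\gamma$ and $\psi(\gamma)$ induce the same automorphism of $G_0$. Hence $\psi(\gamma)\gamma^{-1}=(\BP'\BP^{-1},\BQ'\BQ^{-1})$ commutes with $G_0$, and so does $\delta=(\BI,\BQ'\BQ^{-1})$. Moreover,
$$\delta\gamma\delta^{-1}=(\BP\BQ\BQ'^{-1},\BQ')\tau=(\BP',\BQ')\tau=\psi(\gamma).$$
So $\psi$ is conjugation by $\delta$ on all of $G$, which proves (ii). Finally, (ii) gives $|\Sym(f_*)|\le120$, whence $\Sym(f_*)=G_*$. This completes the proof of (i).
\end{proof}

\begin{corollary}\label{cor}
For any subgroup $G\subset\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every $G$-invariant quasiconvex quadratic form is polyconvex.
\item[(b)] No $G$-invariant form spans a nontrivial extreme ray of the full quasiconvex cone.
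\item[(c)] $G$ is not conjugate to a subgroup of $G_*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b). If $\delta G\delta^{-1}\subset G_*$, then $f_*\circ\delta$ is $G$-invariant and spans a nontrivial extreme ray, so (b) implies (c). By Theorem~\ref{main}(ii), (c) implies (a).
\end{proof}

\begin{remark}\label{rem}
An orthotropic strain energy is invariant under $\tau$ and under the maps $(\BD,\BD)$ with $\BD\in SO(3)$ diagonal. These generate $\mathbb Z_2^3$, whereas the subgroups of order $8$ in $S_5$ are dihedral. Thus Corollary~\ref{cor} contains \cite[Theorem 3.1]{HA}.
\end{remark}

\subsection{Material symmetry}

Let a group $G\subset SL_3(\R)$ act by $\bx\mapsto\BP\bx\BP^T$. Subgroups of $O(3)$ are included, since $\BP$ and $-\BP$ act in the same way. Let $D_3\cong S_3$ be the trigonal rotation group, and let $T\cong A_4$ be the rotation group of the regular tetrahedron.

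\begin{theorem}[Material symmetry groups]\label{mat}
Let $G$ be any subgroup of $SL_3(\R)$.
\begin{enumerate}
\item[(i)] There is a $G$-invariant exceptional form if and only if $G$ is conjugate to a subgroup of $D_3$ or of $T$.
\item[(ii)] There is a $G$-invariant exceptional form depending only on the strain if and only if $G$ is conjugate to a subgroup of $D_3$.
\end{enumerate}
In both cases the form can be taken to be the extreme ray $f_*\circ\delta$ for some $\delta\in\Gamma$.
\end{theorem}

In particular, quasiconvexity implies polyconvexity for every quadratic energy of the full gradient that is invariant under one rotation of order at least four. For groups of rotations, the equivalence in (ii) can also be deduced from \cite{HA} and the list of elasticity classes.

\begin{proof}
An element of $SL_3(\R)$ of order $1$, $2$ or $3$ has its trace determined by its order. So for a finite group with no other element orders, all embeddings into $SL_3(\R)$ are conjugate. This applies to every subgroup of $S_3$ or $A_4$.

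\textbf{(i)} If an invariant exceptional form exists, then $G$ embeds in $A_5$ by Theorem~\ref{main}. It has no element $\BP$ of order five, since Proposition~\ref{perm}(iii) would give $2\Tr\BP=1$. A subgroup of $A_5$ of order prime to five lies in a copy of $S_3$ or $A_4$. This proves necessity.

Conversely, $G_*\cap\Gamma_0$ contains copies of $S_3$ and $A_4$. Both of their projections to $SL_3(\R)$ are injective, by Proposition~\ref{perm}(iii). So they are conjugate in $\Gamma_0$ to $D_3$ and $T$ acting with $\BP=\BQ$.

\textbf{(ii)} Now $\tau$ is also a symmetry, and it commutes with $G$. It corresponds to an odd involution of $S_5$, that is, to a transposition. The centralizer of a transposition in $A_5$ is isomorphic to $S_3$. This proves necessity.

Conversely, a transposition in $G_*\cong S_5$ has the form $(\BP,\BP^{-1})\tau$, and conjugation by $(\BI,\BP)$ turns it into $\tau$. The direct maps commuting with $\tau$ are those with equal components. Hence some form $f=f_*\circ\delta$ is invariant under both $\tau$ and $D_3$.

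On rank-one matrices $f$ equals $\frac12(f+f\circ\tau)$, which is a quadratic form in $\bm\ve$ plus a quadratic form in the skew part of $\bx$. For $\bx=x\otimes y$ the latter is a quadratic form in $x\times y$. Since $(x\times y)\otimes(x\times y)=-4\operatorname{cof}\bm\ve$, it too is a quadratic form in $\bm\ve$.
\end{proof}

\section{Forms with orthotropic symmetry}

We now allow any dimension $n$. A quadratic form on $\R^{n\times n}$ is \emph{orthotropic} if it is invariant under $\bx\mapsto\BD\bx\BD$ for all diagonal $\BD\in O(n)$. The invariant monomials are $\xi_{ii}\xi_{jj}$, $\xi_{ij}\xi_{ji}$ and $\xi_{ij}^2$, and the first two differ by a minor. So every orthotropic form can be written as
\begin{equation}\label{orth}
f(\bx)=u\cdot\BB u+\sum_{i\ne j}\mu_{ij}\xi_{ij}^2,\qquad u=(\xi_{11},\dots,\xi_{nn}),
\end{equation}
with $\BB$ symmetric. Quasiconvexity requires the \emph{shear moduli} $\mu_{ij}$ to be nonnegative. Strain energies correspond to $\mu_{ij}=\mu_{ji}$.

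\begin{theorem}[Sharp condition on the shear moduli]\label{ortho}
Let $n\ge2$ and fix $\mu_{ij}\ge0$. The form \eqref{orth} is exceptional for no choice of $\BB$ if and only if both of the following hold:
\begin{align}
&\mu_{i_1i_2}\mu_{i_2i_3}\cdots\mu_{i_ki_1}=\mu_{i_2i_1}\mu_{i_3i_2}\cdots\mu_{i_1i_k}&&\text{for all distinct }i_1,\dots,i_k,\ k\ge3,\label{C1}\\
&\mu_{ij}\mu_{ji}\mu_{kl}\mu_{lk}=0&&\text{for all distinct }i,j,k,l.\label{C2}
\end{align}
\end{theorem}

For $n=3$ the conditions reduce to $\mu_{12}\mu_{23}\mu_{31}=\mu_{21}\mu_{32}\mu_{13}$, which every strain energy satisfies. For $n\ge4$, every choice of positive shear moduli admits an exceptional form.

\begin{proof}
\textbf{Reductions.}
The scaling $\xi_{ij}\mapsto(t_i/t_j)\xi_{ij}$, with $t_i>0$, preserves quasiconvexity, polyconvexity and both conditions. It fixes $\BB$ and multiplies $\mu_{ij}$ by $t_i^2/t_j^2$.

Consider the directed graph with an arc $i\to j$ whenever $\mu_{ij}>0$. Let $f'$ be obtained from $f$ by deleting the arcs between different strongly connected components. This does not affect \eqref{C1} or \eqref{C2}. Choose integers $h_i$, constant on components, with $h_i<h_j$ along each deleted arc. Scaling with $t_i=t^{h_i}$ and letting $t\to\infty$ turns $f$ into $f'$. Both cones are closed and $f-f'$ is convex, so $f$ is quasiconvex, or polyconvex, exactly when $f'$ is.

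We may therefore assume that every arc lies on a directed cycle. Then \eqref{C1} holds if and only if $\mu$ can be made symmetric by scaling; this is Kolmogorov's reversibility criterion. Indeed, under \eqref{C1} the reverse of each arc is an arc, and $\log(\mu_{ij}/\mu_{ji})$ sums to zero around each cycle. So it equals $4\log t_j-4\log t_i$ for suitable $t_i$. The converse is clear.

Note also that an exceptional form \eqref{orth} on a subset of the indices extends to one on all indices, by padding $\BB$ with zeros.

\medskip\noindent\textbf{Necessity of \eqref{C1}.}
If \eqref{C1} fails, it fails within one component, so we may assume that the graph is strongly connected. Then $\sum\mu_{ij}t_i^2/t_j^2$ attains its minimum over $t_i>0$, since all ratios $t_i/t_j$ are bounded on a sublevel set. Scale by a minimizer and multiply $\mu$ by a constant. This gives
$$w_i:=\sum_j\mu_{ij}=\sum_j\mu_{ji}>0,\qquad\sum_iw_i=1 .$$
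For $\bx=x\otimes y$, the weighted inequality of arithmetic and geometric means yields
$$\sum_{i\ne j}\mu_{ij}x_i^2y_j^2\ge\prod_i|u_i|^{2w_i}.$$

Let $e=(1,\dots,1)$. The continuous function $\prod|u_i|^{2w_i}-(w\cdot u)^2$ is even and homogeneous of degree two. It is smooth near $e$, where it vanishes together with its gradient. By Taylor's theorem and compactness of the sphere, it is at least $-C\dist(u,\R e)^2$ for some $C$. Hence
$$f(\bx)=C\dist(u,\R e)^2-(w\cdot u)^2+\sum_{i\ne j}\mu_{ij}\xi_{ij}^2$$
is quasiconvex. It vanishes at $s\otimes s$ for every $s\in\{\pm1\}^n$.

Suppose that $f(x\otimes y)=\sum_k(x\cdot\BL_ky)^2$. Then $s\cdot\BL_ks=0$ for all sign vectors $s$, so $(\BL_k)_{ij}=-(\BL_k)_{ji}$ for $i\ne j$. Therefore $\mu_{ij}=\sum_k(\BL_k)_{ij}^2=\mu_{ji}$, contrary to the failure of \eqref{C1}. So $f$ is exceptional.

\medskip\noindent\textbf{Necessity of \eqref{C2}.}
We may now assume that $\mu$ is symmetric, $n=4$, and $\mu_{12},\mu_{34}>0$. Let
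$$z=(1,0,1,1),\quad z'=(0,1,1,-1),\quad V=\spn(z,z'),\quad\BX=z\otimes z+z'\otimes z',$$
and put $s_{ij}=\sgn X_{ij}$. Note that $s_{12}=s_{34}=0$. All terms of
$$E(u)=\dist(u,V)^2+\sum_{i\ne j}\mu_{ij}\big(|u_iu_j|-s_{ij}u_iu_j\big)$$
are nonnegative. If $E(u)=0$, then $u=(\alpha,\beta,\alpha+\beta,\alpha-\beta)$ with $\alpha\beta=\alpha^2-\beta^2=0$, so $u=0$. Thus $E(u)\ge\delta|u|^2$ for some $\delta>0$.

As in \cite[Lemma 3.2]{HA}, we use the inequality $x_i^2y_j^2+x_j^2y_i^2\ge2|u_iu_j|$. It shows that
$$f(\bx)=\dist(u,V)^2-\delta|u|^2+\sum_{i\ne j}\mu_{ij}\big(\xi_{ij}^2-s_{ij}u_iu_j\big)$$
is quasiconvex. Let $\CM$ act as $\BX$ on diagonal matrices, and as
$$\begin{bmatrix}|X_{ij}|&X_{ij}\\X_{ij}&|X_{ij}|\end{bmatrix}\quad\text{on }\spn(e_i\otimes e_j,\,e_j\otimes e_i),\quad i<j .$$
Then $\CM\succeq0$. On a principal minor it takes the value $X_{ij}-X_{ij}=0$, and it annihilates both monomials of every other minor. So $\CM$ is admissible. Since $\CM[f]=-\delta\Tr\BX<0$, the form $f$ is exceptional.

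\medskip\noindent\textbf{Sufficiency.}
Let $f$ be quasiconvex, with $\mu$ symmetric. By \eqref{C2} the graph has no two disjoint edges. So its edges, if any, form a star or a triangle.

Suppose first that all edges contain the vertex $1$. Take $x_1=y_1=1$ and $x_j=\pm y_j=|u_j|^{1/2}$ for $j>1$. This shows that
$$u\cdot\BB u+2\sum_{j>1}\mu_{1j}|u_j|\ge0\qquad\text{on }\{u_1=1\}.$$
Taking instead $x_1=y_1=0$ shows that $(B_{ij})_{i,j>1}\succeq0$, so the displayed function is convex on $\{u_1=1\}$. It attains its minimum, because a quadratic function bounded below on an orthant does so (the Frank--Wolfe theorem).

The subgradient condition at a minimizer gives $t_j\in[-\mu_{1j},\mu_{1j}]$ such that $u\cdot\BB u+2\sum t_ju_j$ has the same minimum on $\{u_1=1\}$. Hence the form $u\cdot\BB u+2\sum t_ju_1u_j$ is positive semidefinite. Up to a null Lagrangian, $f$ is the sum of this form and the convex forms
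$$\mu_{1j}(\xi_{1j}^2+\xi_{j1}^2)-2t_j\xi_{1j}\xi_{j1},\qquad j>1 .$$

Suppose next that the edges form the triangle $\{1,2,3\}$. On rank-one matrices, $u_4,\dots,u_n$ take arbitrary values independently of the upper $3\times3$ block. Minimizing over them by completing squares, we write $f$ as a convex form plus a quasiconvex form \eqref{orth} on $\R^{3\times3}$ with symmetric $\mu$. The latter is polyconvex by \cite[Theorem 3.1]{HA}, or by Remark~\ref{rem}.
\end{proof}

\begin{remark}
An explicit exceptional orthotropic strain energy for $n\ge4$ is
$$(\ve_{11}-\ve_{22})^2+4\ve_{12}^2+(\ve_{33}-\ve_{44})^2+4\ve_{34}^2-2(\ve_{11}\ve_{33}+\ve_{11}\ve_{44}+\ve_{22}\ve_{33}-\ve_{22}\ve_{44}).$$
The signs in the last bracket are those of the Clauser--Horne--Shimony--Holt inequality. On rank-one matrices the form is at least $(|u_1|+|u_2|-|u_3|-|u_4|)^2$, while the operator $\CM$ above takes the value $6-8=-2$ on it.
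\end{remark}

\section{Forms with trigonal symmetry}

A trigonal elasticity tensor has six Voigt moduli $C_{11},C_{12},C_{13},C_{33},C_{44},C_{14}$, and $C_{66}=\frac12(C_{11}-C_{12})$. Put $z=x_2+ix_1$, $w=y_2+iy_1$, and
$$p=\mathrm{Re}(z\bar w),\qquad q=x_3y_3,\qquad\alpha=zw,\qquad\beta=zy_3+wx_3 .$$
In these variables the energy \cite[(4.2)]{HA} becomes
\begin{equation}\label{tr}
f(x\otimes y)=\tfrac12(C_{11}+C_{12})p^2+2C_{13}pq+C_{33}q^2+C_{66}|\alpha|^2+C_{44}|\beta|^2-2C_{14}\mathrm{Re}(\alpha\beta).
\end{equation}
The extreme rays of \cite[Theorem 4.4]{HA} are obtained from one another by stretching the third axis, and all have $C_{12}/C_{11}=3/4$. We show that this ratio can be any number in $(0,1)$.

\begin{theorem}[Two-parameter family of extreme rays]\label{trig}
Let $\frac13<c<1$, $s=\sqrt{1-c^2}$ and $k>0$. The trigonal tensor with
$$(C_{11},C_{12},C_{13},C_{33},C_{44},C_{14})=\big(1+c,\ 3c-1,\ -2(1+c)k^2,\ 0,\ 2k^2,\ sk\big)$$
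spans a nontrivial extreme ray of the cone of all quasiconvex quadratic forms on $\R^{3\times3}$.
\end{theorem}

The family of \cite{HA} is the case $c=7/9$, up to the factor $9/4$ and a rescaling of $k$.

\begin{proof}
\textbf{Positivity.}
Rescaling $x_3$ and $y_3$, we may take $k=1$. Then \eqref{tr} is
$$F=2cp^2-4(1+c)pq+(1-c)|\alpha|^2+2|\beta|^2-2s\,\mathrm{Re}(\alpha\beta).$$
If $\alpha=0$, then $F=2|\beta|^2$, and the only projective zero is $(e_3,e_3)$. Otherwise we normalize $|z|=|w|=1$ and $q\ge0$, and put $b=|\beta|$. Then $|p|\le1$ and $\mathrm{Re}(\alpha\beta)\le b$.

If $p\le0$, then $F\ge1-c+2b^2-2sb\ge\frac12(1-c)^2>0$. If $p>0$, we use
$$b^2=(x_3-y_3)^2+2q(1+p)\ge2q(1+p).$$
With $\kappa=2(1-cp)/(1+p)>0$, this gives
$$F\ge2cp^2+1-c+\kappa b^2-2sb=\kappa\Big(b-\frac s\kappa\Big)^2+\frac{(1-p)(2cp-1+c)^2}{2(1-cp)}\ge0 .$$

\medskip\noindent\textbf{The ten zeros.}
In the last case, $F=0$ exactly when
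$$p\in\Big\{1,\frac{1-c}{2c}\Big\},\qquad x_3=y_3,\qquad b=\frac s\kappa,\qquad\alpha\beta>0 .$$
Here $0<\frac{1-c}{2c}<1$, because $\frac13<c<1$. Changing the signs of both $x$ and $y$, we may take $x_3=y_3>0$, and this common value is determined by $p$.

Write $z=\zeta e^{i\chi}$ and $w=\zeta e^{-i\chi}$, with $|\zeta|=1$, $|\chi|<\pi/4$ and $\cos2\chi=p$. Then $\alpha\beta=2x_3\zeta^3\cos\chi$, so the last condition means $\zeta^3=1$. This gives three zeros for $p=1$ and six for the other value of $p$. Together with $(e_3,e_3)$, there are exactly ten real projective zeros.

\medskip\noindent\textbf{Extremality.}
We conclude as in \cite{HA}. Write $F=x\cdot\bm A(y)x$. Since $F$ has finitely many projective zeros, $\dim\ker\bm A(y)\le1$ for $y\neq0$. So the nonnegative sextic $\det\bm A(y)$ has exactly ten real projective zeros. Such a sextic is not a square, and it spans an extreme ray of the cone of nonnegative ternary sextics \cite{Rez,KS}.

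By \cite[Theorem 2.1]{HH}, a quasiconvex form on $\R^{3\times3}$ whose acoustic determinant $\det\bm A(y)$ is extremal and not a square spans an extreme ray. The ray is nontrivial, because the square of a bilinear form has infinitely many real projective zeros.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \textit{Arch. Ration. Mech. Anal.} 63 (1976), 337--403.

\bibitem{Barv} A. Barvinok, A remark on the rank of positive semidefinite matrices subject to affine constraints, \textit{Discrete Comput. Geom.} 25 (2001), 23--31.

\bibitem{Blek} G. Blekherman, Nonnegative polynomials and sums of squares, \textit{J. Amer. Math. Soc.} 25 (2012), 617--635.

\bibitem{BRSS} G. Blekherman, B. Rai\c t\u a, I. Shankar and R. Sinn, Weak and strong extremal biquadratics, arXiv:2204.10625.

\bibitem{BS} A. Buckley and K. \v Sivic, New examples of extremal positive linear maps, \textit{Linear Algebra Appl.} 598 (2020); arXiv:1611.09513.

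\bibitem{CD1} L. Chen and D. \v Z. \DJ okovi\'c, Description of rank four PPT entangled states of two qutrits, arXiv:1105.3142.

\bibitem{CD2} L. Chen and D. \v Z. \DJ okovi\'c, Equivalence classes and canonical forms for two-qutrit entangled states of rank four having positive partial transpose, arXiv:1205.2902.

\bibitem{Choi} M.-D. Choi, Positive semidefinite biquadratic forms, \textit{Linear Algebra Appl.} 12 (1975), 95--100.

\bibitem{Dac} B. Dacorogna, \textit{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem{DO} I. Dolgachev and D. Ortland, \textit{Point Sets in Projective Spaces and Theta Functions}, Ast\'erisque 165, 1988.

\bibitem{GP} K. Gatermann and P. A. Parrilo, Symmetry groups, semidefinite programs, and sums of squares, \textit{J. Pure Appl. Algebra} 192 (2004), 95--128.

\bibitem{Gurv} L. Gurvits, Classical complexity and quantum entanglement, \textit{J. Comput. System Sci.} 69 (2004), 448--484.

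\bibitem{HA} D. Harutyunyan and G. Amirkhanyan, Rank-one convexity, polyconvexity, and extremality for three-dimensional elasticity tensors in various symmetry classes, arXiv:2607.21828.

\bibitem{HH} D. Harutyunyan and N. Hovsepyan, On the extreme rays of the cone of $3\times3$ quasiconvex quadratic forms: extremal determinants versus extremal and polyconvex forms, \textit{Arch. Ration. Mech. Anal.} 244 (2022), 1--25.

\bibitem{HM} D. Harutyunyan and G. W. Milton, Explicit examples of extremal quasiconvex quadratic forms that are not polyconvex, \textit{Calc. Var. Partial Differential Equations} 54 (2015), 1575--1589.

\bibitem{KS} A. Kunert and C. Scheiderer, Extreme positive ternary sextics, \textit{Trans. Amer. Math. Soc.} 370 (2018), 3997--4013.

\bibitem{LMS} J. M. Leinaas, J. Myrheim and P. \O. Sollid, Low rank extremal PPT states and unextendible product bases, arXiv:1003.1221.

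\bibitem{LS} J. H. van Lint and J. J. Seidel, Equilateral point sets in elliptic geometry, \textit{Indag. Math.} 28 (1966), 335--348.

\bibitem{Milton} G. W. Milton, \textit{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{Morrey} C. B. Morrey, Quasi-convexity and the lower semicontinuity of multiple integrals, \textit{Pacific J. Math.} 2 (1952), 25--53.

\bibitem{Rez} B. Reznick, On Hilbert's construction of positive polynomials, arXiv:0707.2156.

\bibitem{Skow} \L. Skowronek, Three-by-three bound entanglement with general unextendible product bases, \textit{J. Math. Phys.} 52 (2011), 122202.

\bibitem{SLM} P. \O. Sollid, J. M. Leinaas and J. Myrheim, Unextendible product bases and extremal density matrices with positive partial transpose, arXiv:1104.1318.

\bibitem{Terp} F. J. Terpstra, Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung, \textit{Math. Ann.} 116 (1938), 166--180.

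\bibitem{Zhang} K. Zhang, The structure of rank-one convex quadratic forms on linear elastic strains, \textit{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003), 213--224.

\end{thebibliography}
\end{document}
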